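\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb F}

\title{Elementary Colorings of Grassmann Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two theorems of D'haeseleer and Taranchuk on the chromatic number of the Grassmann graphs $J_q(n,m)$. For the bound $\chi(J_q(n,m)) \leq \binom{n}{1}_q$, we color a subspace of $\F_{q^n}$ by the product of its nonzero elements and count the roots of one polynomial. The bound $\chi(J_q(n,2)) < 2\binom{n-1}{1}_q$, which they proved for even $q$ and even $n$, follows by induction from K\H{o}nig's edge coloring theorem. This argument does not depend on the characteristic. It gives the bound for every prime power $q$, and also for odd $n \geq 7$.
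\end{abstract}

\section{Introduction}

A coloring of the vertices of a graph $G$ is proper if adjacent vertices have different colors, and the chromatic number $\chi(G)$ is the least number of colors in a proper coloring. Let $q$ be a prime power. In a vector space over $\F_q$, subspaces of dimension $1$ and $2$ are called points and lines, and two subspaces are called disjoint if they have no common point. We abbreviate
$$
[n] = \binom{n}{1}_q = 1 + q + \cdots + q^{n-1}.
$$
An $n$-dimensional space has $[n]$ points, and each of them lies on $[n-1]$ lines.

The Grassmann graph $J_q(n,m)$ has the $m$-dimensional subspaces of $\F_q^n$ as vertices, with $S_1$ adjacent to $S_2$ when $\dim(S_1 \cap S_2) = m-1$. It is the $q$-analogue of the Johnson graph $J(n,m)$, which Graham and Sloane \cite{GS} colored with $n$ colors by summing the elements of each $m$-subset of $\mathbb Z_n$.

For $m=2$, a color class is a partial spread, that is, a set of pairwise disjoint lines. A proper coloring with $[n-1]$ colors is a line parallelism of the projective space $\PG(n-1,q)$. The following results are known for $n \geq 4$.
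\begin{enumerate}
\item $\chi(J_q(n,2)) = [n-1]$ if $n$ is a power of $2$, by Beutelspacher \cite{Beu}.
\item $\chi(J_q(n,2)) = [n-1]$ if $n$ is even and $q \in \{2,3,4,8,16\}$, by Baker \cite{Baker} for $q=2$ and by Xu and Feng \cite{XF} for the other values.
\item $\chi(J_2(n,2)) = [n-1]+3$ if $n$ is odd, by Meszka \cite{Meszka}.
\item $\chi(J_q(n,2)) \leq 2[n-1] + 2[n-2]$, by Beutelspacher, Jungnickel and Vanstone \cite{BJV}. We quote this bound from \cite{XF} and have not compared its proof with ours.
\item $\chi(J_q(n,2)) \leq \chi(J(n,2))\, q^{n-2}$, a case of a bound obtained from rank-metric codes by D'haeseleer, Pavese, Santonastaso and Taranchuk \cite{DPST}.
\end{enumerate}

Our purpose is to simplify the proofs of the two main results of D'haeseleer and Taranchuk \cite{DT}. The first applies to every $m$.

\begin{thm}[{\cite[Theorem 1.2]{DT}}]\label{Thm1}
For every prime power $q$ and all integers $1 \leq m < n$,
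$$
\binom{n-m+1}{1}_q \leq \chi(J_q(n,m)) \leq \binom{n}{1}_q .
$$
\end{thm}

The proof in \cite{DT} uses the Moore determinant of a basis. For $q=2$, Heering, Kaspers and Taranchuk \cite{HKT} recover the upper bound from Carlet's sum-free functions, which rest on the same determinant. The proof in Section \ref{sec:general} needs no bases, determinants or linearized polynomials.

The second result \cite[Theorem 1.3]{DT} is the case of the next theorem in which $q$ and $n$ are both even. We have not found the general statement in the literature.

\begin{thm}\label{Thm2}
For every prime power $q$ and every integer $n \geq 2$ other than $3$ and $5$,
$$
\binom{n-1}{1}_q \leq \chi(J_q(n,2)) < 2\binom{n-1}{1}_q .
$$
\end{thm}

In \cite{DT}, a function of Hawtin \cite{Hawtin} is shown to define a homomorphism into a $2$-Kneser graph, through a case analysis with permutation polynomials in characteristic $2$. None of these ingredients appears in our proof, which is in Section \ref{sec:lines}. We decompose the lines as in the recursive constructions of Meszka \cite{Meszka} and of Xu and Feng \cite[Section 3]{XF}, and we borrow from \cite{XF} both Lemma \ref{Lift} and the grouping of colors into small palettes. Their recursion needs a special family of spreads of $\PG(3,q)$, which they found for five values of $q$, mostly by computer. The new observation is that no special structure is needed once a factor of $2$ is allowed. We induct on the quotient space, and \emph{any} coloring of it within the bound leaves enough unused colors at each point for K\H{o}nig's theorem to apply.

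\section{The general bound for $\chi(J_q(n,m))$}\label{sec:general}

We prove Theorem \ref{Thm1} with a multiplicative version of the Graham--Sloane coloring.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Regard $\F_q^n$ as the field $\F_{q^n}$. For any subspace $S$ put
$$
c(S) = \prod_{x \in S \setminus \{0\}} x \ \in \F_{q^n}^*.
$$
If $\dim S = m$, then $S \setminus \{0\}$ splits into $[m]$ cosets $x\F_q^*$, and the elements of $x\F_q^*$ have product $-x^{q-1}$. So $(-1)^{[m]}c(S)$ is a nonzero $(q-1)$-th power, and $c$ takes at most $(q^n-1)/(q-1) = [n]$ values on the vertices of $J_q(n,m)$.

Let $S_1$ and $S_2$ be adjacent and let $T = S_1 \cap S_2$. The polynomial
$$
f(X) = \prod_{a \in \F_q^*} \prod_{t \in T} (aX + t)
$$
has degree $D = q^m - q^{m-1} > 0$. If $x \in S_i \setminus T$, then $ax+t$ runs once through the $D$ elements of $S_i \setminus T$, so $f(x) = c(S_i)/c(T)$. If $c(S_1)$ were equal to $c(S_2)$, then $f$ would take the same value at $2D$ elements, which its degree forbids. Hence $c$ is proper.

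For the lower bound, the $[n-m+1]$ vertices containing a fixed subspace of dimension $m-1$ form a clique.
\end{proof}

The quantity $c(S)$ is classical. It is the coefficient of $X$ in the subspace polynomial $\prod_{x \in S}(X-x)$, whose coefficients are used to construct subspace codes in \cite{BEGR}. By Moore's formula \cite{Moore}, it equals $(-1)^m\Delta^{q-1}$, where $\Delta$ is the Moore determinant of a basis of $S$. Our color classes are therefore those of \cite{DT}; the simplification lies in their description and verification.

\section{Coloring $J_q(n,2)$ for every prime power $q$}\label{sec:lines}

The proof of Theorem \ref{Thm2} uses two known facts, both of which have short proofs. The first is the resolution of a transversal design in \cite[Section 3]{XF}.

\begin{lem}\label{Lift}
Let $\ell$ and $U$ be vector spaces over $\F_q$ of dimensions $2$ and $k \geq 2$. The lines of $\ell \oplus U$ which are disjoint from $U$ can be properly colored with $q^k$ colors.
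\end{lem}

\begin{proof}
Take $\ell = \F_q^2$ and $U = \F_{q^k}$, and fix $\omega \in \F_{q^k} \setminus \F_q$. The lines in question are the graphs of the linear maps from $\ell$ to $U$, namely
$$
L_{a,b} = \{(s,t,sa+tb) : s,t \in \F_q\}, \qquad a,b \in U.
$$
Give $L_{a,b}$ the color $b - \omega a$. If $L_{a,b}$ and $L_{a',b'}$ have the same color, then $b-b' = \omega(a-a')$. If they also share a point, then for some $(s,t) \neq (0,0)$,
$$
0 = s(a-a') + t(b-b') = (s+t\omega)(a-a').
$$
Since $s + t\omega \neq 0$, we get $a=a'$ and then $b=b'$.
\end{proof}

The second is a standard consequence of K\H{o}nig's edge coloring theorem \cite{Konig}: the edges of a finite bipartite graph of maximum degree $r$ can be partitioned into $r$ matchings.

\begin{lem}\label{Array}
Let $A_1, \dots, A_r$ be sets of size $r$. There is an $r \times r$ array in which row $i$ lists the elements of $A_i$ and no column has a repeated entry.
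\end{lem}

\begin{proof}
The bipartite graph joining each index $i$ to the elements of $A_i$ has maximum degree $r$, so its edges split into $r$ matchings. Each index has degree exactly $r$ and is thus covered by every matching. In position $(i,j)$, write the partner of $i$ in the $j$-th matching.
\end{proof}

We now give the induction step. For even $n$, and so for the theorem of \cite{DT}, only $k=2$ is needed.

\begin{prop}\label{Step}
Let $k \in \{2,3\}$ and $d \geq k$. If $\chi(J_q(d,2)) \leq 2[d-1]$, then
$$
\chi(J_q(d+k,2)) < 2[d+k-1].
$$
\end{prop}

\begin{proof}
Write $\F_q^{d+k} = W \oplus U$ with $\dim W = d$ and $\dim U = k$, and let $\pi$ be the projection onto $W$ with kernel $U$. The number of points of $W$ is
$$
r = [d] = q[d-1]+1.
$$
Take $2r-1$ disjoint sets of $q^{k-1}$ colors each, and call them \emph{palettes}. By hypothesis, the lines of $W$ can be partitioned into at most $2[d-1]$ partial spreads. As $2q[d-1] = 2r-2$, we can give each of these partial spreads $q$ palettes of its own.

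Call a palette \emph{busy} at a point $P$ of $W$ if it belongs to a partial spread covering $P$, and \emph{free} at $P$ otherwise. The $[d-1]$ lines of $W$ through $P$ lie in distinct partial spreads. So $r-1$ palettes are busy at $P$, and exactly $r$ are free. By Lemma \ref{Array}, there is an array in which row $P$ lists the palettes free at $P$, and no column repeats a palette. Keep $[k] \leq r$ of its columns and index them by the points of $U$.

We color each line $L$ according to its intersection with $U$.
\begin{enumerate}
\item If $L$ is disjoint from $U$, then $\ell = \pi(L)$ is a line of $W$ and $L \subseteq \ell \oplus U$. For each $\ell$, color these lines by Lemma \ref{Lift}, using the $q^k$ colors which belong to the partial spread containing $\ell$.
\item If $L \cap U$ is a point $R$, then $\pi(L)$ is a point $P$, and we say that $L$ has type $(P,R)$. The lines of this type are the lines of $P \oplus U$ through $R$ which are not in $U$, so there are $[k]-[k-1] = q^{k-1}$ of them. Give them distinct colors from the palette in position $(P,R)$ of the array.
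\item If $L \subseteq U$, give $L$ a new color of its own. There is one such line if $k=2$, and there are $[3]$ if $k=3$.
\end{enumerate}

We check that the lines through any point $Q$ have distinct colors. If $Q \subseteq U$, then each such line has a color of its own or has type $(P,Q)$ for some $P$. Column $Q$ repeats no palette, so the colors are distinct.

If $Q \not\subseteq U$, put $P = \pi(Q)$. The lines through $Q$ which meet $U$ take their colors from row $P$, so they have distinct colors, all from palettes free at $P$. The other lines through $Q$ project to lines through $P$, so they use palettes busy at $P$. Two of these with different projections use different palettes, and two with the same projection have different colors by Lemma \ref{Lift}.

The coloring is therefore proper. The number of colors is at most
\[
q^{k-1}(2r-1) + [k] = 2q^{k-1}[d] + [k-1] = 2[d+k-1] - [k-1]. \qedhere
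\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The graph $J_q(2,2)$ has one vertex, so $\chi(J_q(2,2)) = 1 < 2[1]$. Proposition \ref{Step} with $k=2$ then gives the upper bound for all even $n$. For odd $n \geq 7$, apply it once more with $k=3$ and $d=n-3$. The lower bound holds because the $[n-1]$ lines through a point form a clique.
\end{proof}

\section{Concluding Remarks}

The value $n=3$ must be excluded from Theorem \ref{Thm2}, since $J_q(3,2)$ is a complete graph on $q^2+q+1 > 2(q+1)$ vertices. The value $n=5$ is excluded because the induction does not reach it.

For even $n \geq 4$, our coloring uses at most $q(2[n-2]-1)+1 = 2[n-1]-q-1$ colors. When $q$ is also even, the homomorphism in \cite{DT} gives the count $2q^{n-2}-1$. This is smaller than the bound stated in their theorem, and our induction does not recover it.

Lemma \ref{Array} allows for the worst case, in which the same palette is free at every point of $W$. With $k=2$, however, only $q+1$ columns of the array are used. Colorings in which the free palettes are spread evenly over the points may therefore lead to a constant smaller than $2$.

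\begin{thebibliography}{99}

\bibitem{Baker}
R.~D. Baker. Partitioning the planes of $AG_{2m}(2)$ into 2-designs. \emph{Discrete Math.}, 15:205--211, 1976.

\bibitem{BEGR}
E.~Ben-Sasson, T.~Etzion, A.~Gabizon, and N.~Raviv. Subspace polynomials and cyclic subspace codes. arXiv:1404.7739, 2014.

\bibitem{Beu}
A.~Beutelspacher. On parallelisms in finite projective spaces. \emph{Geom. Dedicata}, 3:35--40, 1974.

\bibitem{BJV}
A.~Beutelspacher, D.~Jungnickel, and S.~A. Vanstone. On the chromatic index of a finite projective space. \emph{Geom. Dedicata}, 32:313--318, 1989.

\bibitem{DPST}
J.~D'haeseleer, F.~Pavese, P.~Santonastaso, and V.~Taranchuk. Chromatic number of Grassmann graphs and MRD codes. arXiv:2602.10777, 2026.

\bibitem{DT}
J.~D'haeseleer and V.~Taranchuk. On the chromatic number of Grassmann graphs. arXiv:2505.22055, 2025.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane. Lower bounds for constant weight codes. \emph{IEEE Trans. Inform. Theory}, 26:37--43, 1980.

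\bibitem{Hawtin}
D.~R. Hawtin. Transitive $(q-1)$-fold packings of $\mathrm{PG}_n(q)$. arXiv:2402.00780, 2024.

\bibitem{HKT}
P.~Heering, C.~Kaspers, and V.~Taranchuk. On Reed-Muller subcodes, Grassmannian partitions and sum-free functions. arXiv:2605.22958, 2026.

\bibitem{Konig}
D.~K\H{o}nig. \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. \emph{Math. Ann.}, 77:453--465, 1916.

\bibitem{Meszka}
M.~Meszka. The chromatic index of projective triple systems. \emph{J. Combin. Des.}, 21:531--540, 2013.

\bibitem{Moore}
E.~H. Moore. A two-fold generalization of Fermat's theorem. \emph{Bull. Amer. Math. Soc.}, 2:189--199, 1896.

\bibitem{XF}
L.~Xu and T.~Feng. The chromatic index of finite projective spaces. arXiv:2206.00900, 2022.

\end{thebibliography}

\end{document}
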